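\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}

\title{Complete Eyring--Kramers expansions and optimal error bounds\\ for population processes with a strong Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional density-dependent population processes with bounded jumps, a strong Allee effect and population scale $K$. Reversibility is not assumed. For rates of class $C^k$, $k\ge1$, we expand the principal eigenvalue $-\rho_1$ of the killed generator in powers of $1/K$, with relative remainder $o(K^{-(k-1)/2})$. This remainder is optimal for every $k$, already among birth--death processes. For multi-step processes, the leading term proves the extinction law derived formally by Assaf and Meerson.

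For birth--death processes, Hou, Yan and Zhou obtained the leading term with relative error $O((\ln K)^3/\sqrt K)$. Under their assumptions the optimal error is $o(K^{-1/2})$, and with one more derivative the error is $a_1/K+o(1/K)$ for an explicit $a_1$. We also replace their bound $O(K\rho_1)$ for the principal eigenvector by the exact order $\rho_1\ln K$. Finally, we find the sharp asymptotics of $\rho_1$ when the equilibria are degenerate or arbitrarily numerous, and when several wells are equally deep. The proofs use explicit sub- and supersolutions built from an approximate scale function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A population has a strong Allee effect if it declines at low density but can grow above a threshold. In a stochastic model with population scale $K$, such a population can stay near a stable equilibrium for a time exponential in $K$, until a fluctuation takes it below the threshold. The long-lived regime is described by a quasi-stationary distribution, that is, a law $\nu$ satisfying
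\[
\PP_\nu(X_t\in\cdot\mid T_0>t)=\nu,\qquad t>0,
\]
where $T_0$ is the extinction time. The extinction rate is governed by the principal eigenvalue $-\rho_1$ of the killed generator. Our aim is to determine $\rho_1$ as accurately as the regularity of the rates allows, without requiring that individuals are born and die one at a time.

\subsection{Related work and the role of reversibility}

Birth--death processes are reversible, and their mean hitting times are explicit sums. Doering, Sargsyan and Sander \cite{DSS} analysed these sums for large populations. Chazottes, Collet and M\'el\'eard \cite{CCM} proved sharp asymptotics for the principal eigenpair when the origin is repelling.

The closest work to ours is that of Hou, Yan and Zhou \cite{HYZ}. They consider rates $\lambda_n=n\tl(n/K)$ and $\mu_n=n\tm(n/K)$ with a threshold $x_1$ and a stable equilibrium $x_2$. With $H'=\ln(\tm/\tl)$ and $H(x_2)=0$, their Theorem~A states that
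\begin{equation}\label{eq:HYZ}
\rho_1=\frac{x_2\tl(x_2)\sqrt{-H''(x_1)H''(x_2)}}{2\pi}\,e^{-KH(x_1)}
\Bigl(1+O\Bigl(\frac{(\ln K)^3}{\sqrt K}\Bigr)\Bigr),
\end{equation}
and that the principal eigenvector is a multiple of a hitting probability up to a relative error $O(K\rho_1)$. They assume increasing $C^2$ rates, exactly two positive equilibria, both nondegenerate, and several further conditions on $H$ and on the rates at infinity. Zhou \cite{Z} found the limit of the spectral gap for the same model. For general reversible dynamics, small eigenvalues were related to exit times in \cite{BEGK}, and complete expansions for diffusions were obtained in \cite{HKN}.

With litters or simultaneous deaths, detailed balance fails in general and no explicit sums are available. Escudero and Kamenev \cite{EK} and Assaf and Meerson \cite[Section~V]{AM} computed the prefactor for such processes by formally matching WKB approximations. I am not aware of a proof of their formula. Rigorous Eyring--Kramers laws for non-reversible random walks, such as \cite{LS}, use an explicit invariant measure.

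\subsection{Model, assumptions, and notation}\label{sec:model}

Fix integers $R,k\ge1$. The process $X=X^K$ jumps from $n\ge1$ to $n+r$, where $0<|r|\le R$, at rate $q_r(n)=q_r^K(n)\ge0$. It is stopped at $T_0:=\inf\{t:X_t\le0\}$. Its generator is
\[
Lf(n)=\sum_r q_r(n)\bigl(f(n+r)-f(n)\bigr),\qquad n\ge1.
\]
We make two standing assumptions.

\begin{enumerate}
\item[\textbf{(A1)}] There are functions $\beta_r\in C^k(0,\infty)$ and $\beta_{r,i}\in C^{k-i}(0,\infty)$ such that, locally uniformly in $x=n/K\in(0,\infty)$,
\[
\frac{q_r(n)}n=\beta_r(x)+\sum_{i=1}^kK^{-i}\beta_{r,i}(x)+o(K^{-k}).
\]
At each $x>0$, we have $\beta_r(x)>0$ for some $r>0$ and for some $r<0$.
\item[\textbf{(A2)}] The drift $V(x):=x\sum_rr\beta_r(x)$ is positive somewhere. There are $0<x_-<x_+$ and $c_0>0$ such that, for large $K$,
\[
\sum_rrq_r(n)\le-c_0n\qquad\text{if }n\le Kx_-\text{ or }n\ge Kx_+.
\]
\end{enumerate}
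The terms $\beta_{r,i}$ allow mass-action rates such as $n(n-1)/K$. The processes of \cite{HYZ} satisfy \textbf{(A1)} and \textbf{(A2)} with $R=1$, $k=2$ and $\beta_{r,i}=0$.

Set
\[
\Psi(x,p):=\frac{\sum_r\beta_r(x)(e^{rp}-1)}{2\sinh(p/2)},\qquad
\widetilde\Psi(x,p):=\frac{\sum_r\beta_{r,1}(x)(e^{rp}-1)}{2\sinh(p/2)}.
\]
We check in Section~\ref{sec:gradient} that $\Psi(x,\cdot)$ has a unique zero $h(x)$, that $h\in C^k$, and that $h$ has the sign of $-V$. Define $H$ and $A$, up to additive constants, and $\kappa$ by
\begin{equation}\label{eq:HAk}
H'=h,\qquad
A'(x)=-\frac{\frac12h'(x)\Psi_{pp}+\widetilde\Psi}{\Psi_p}\bigg|_{(x,h(x))},\qquad
\kappa=\frac{-V}{2\sinh(h/2)}.
\end{equation}
The function $\kappa$ extends to a positive $C^k$ function (see the proof of Lemma~\ref{lem:wkb}). At a zero $x$ of $V$,
\[
\kappa(x)=\frac x2\sum_rr^2\beta_r(x),\qquad H''(x)=-\frac{V'(x)}{\kappa(x)}.
\]
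For birth--death rates $n\tl(n/K)$ and $n\tm(n/K)$, one has $h=\ln(\tm/\tl)$, $A'=0$ and $\kappa=x(\tl\tm)^{1/2}$.

The depth of a point and the barrier are
\[
D(y):=\max_{0<x\le y}H(x)-H(y),\qquad \Delta:=\max_{y>0}D(y)>0.
\]
By \textbf{(A2)}, $h>0$ outside $(x_-,x_+)$. Hence $D=0$ on $(0,x_-]$, $D$ is nonincreasing on $[x_+,\infty)$, and $D(x_+)<\Delta$. Fix $\Delta'\in(D(x_+),\Delta)$. The \emph{deepest wells} $J_1<\dots<J_d$ are the components of $\{D>\Delta'\}$ on which $D$ takes the value $\Delta$. They lie in $(x_-,x_+)$, and there are finitely many because $D$ is Lipschitz there. Choose $y_j\in J_j$ with $D(y_j)=\Delta$.

Finally, let
\[
\rho_1=\rho_1(K):=\sup\{\theta\ge0:\EE_ne^{\theta T_0}<\infty\text{ for all }n\ge1\}.
\]
By Corollary~\ref{cor:qsd} below, $-\rho_1$ is an eigenvalue of the killed generator, and it is the principal eigenvalue of \cite{HYZ} in the setting of that paper.

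All statements concern sufficiently large $K$. Positive constants $c,C$ do not depend on $K$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$, and $\spr$ for the spectral radius. The hitting time of a point or set is denoted by $T$ with the corresponding subscript.

\subsection{Main results}

We begin with a single nondegenerate barrier. Any number of shallower wells may be present.

\begin{mainthm}\label{thm:A}
Assume \textbf{(A1)} and \textbf{(A2)}. Suppose that $H(x_1)-H(x_2)=\Delta$ for exactly one pair $x_1<x_2$, and that $V'(x_1)V'(x_2)\ne0$. Then
\begin{equation}\label{eq:main}
\rho_1=\frac{\kappa(x_2)\sqrt{-H''(x_1)H''(x_2)}}{2\pi}\,e^{A(x_2)-A(x_1)}e^{-K\Delta}
\Bigl(1+\sum_{1\le j\le (k-1)/2}\frac{a_j}{K^j}+E_k(K)\Bigr),
\end{equation}
where
\[
E_k(K)=o\bigl(K^{-(k-1)/2}\bigr).
\]
The constants $a_j$ depend only on the restrictions of the $\beta_r$ and $\beta_{r,i}$ to $[x_1,x_2]$.
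\end{mainthm}

For birth--death processes, the leading terms of \eqref{eq:main} and \eqref{eq:HYZ} agree. Thus \eqref{eq:HYZ} holds with error $o(K^{-1/2})$ under the assumptions of \cite{HYZ}, and smooth rates give an expansion to all orders. The next result shows that nothing better is true.

\begin{mainthm}\label{thm:B}
Consider birth--death processes with rates $n\tl(n/K)$ and $n\tm(n/K)$ that satisfy the hypotheses of Theorem~\ref{thm:A}.
\begin{itemize}
\item[\rm(i)] If $k\ge3$, then, with $\Xi:=\dfrac{h'''}{8(h')^2}-\dfrac{5(h'')^2}{24(h')^3}$,
\begin{equation}\label{eq:a1}
a_1=\Xi(x_2)-\Xi(x_1)+\frac{h'(x_1)+2h'(x_2)}{24}-\frac{\kappa(x_2)}2\Bigl(\frac{(1/\kappa)'}{h'}\Bigr)'(x_2).
\end{equation}
For $\tl(x)=4x+2$ and $\tm(x)=x^2+5$, one has $a_1=-71/14\neq0$.
\item[\rm(ii)] Let $k\ge1$ and let $\eta(K)>0$ tend to $0$. There are $C^k$ rates for which
\[
\frac{K^{(k-1)/2}E_k(K)}{\eta(K)}\to\infty.
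\]
If $k\ge2$, they can be chosen to satisfy all the assumptions of \cite{HYZ}.
\end{itemize}
\end{mainthm}

The assumptions on the barrier can be dropped altogether.

\begin{mainthm}\label{thm:C}
Assume only \textbf{(A1)} and \textbf{(A2)}. Let $\mathcal M_K$ be the $d\times d$ matrix
\[
\mathcal M_K(i,j)=K\int_{x_-/2}^{y_{i\wedge j}}e^{KH(x)+A(x)}\,dx\int_{J_j}\frac{e^{-KH(y)-A(y)}}{\kappa(y)}\,dy .
\]
Then $\rho_1\spr\mathcal M_K=1+o(1)$. If $k\ge2$, then $\rho_1\spr\mathcal M_K=1+O(1/K)$.
\end{mainthm}

For example, suppose that the pair $(x_1,x_2)$ is unique and that $|H(x)-H(x_i)|\sim\gamma_i|x-x_i|^{m_i}$ as $x\to x_i$. Then $d=1$ and
\[
\rho_1\sim\frac{\kappa(x_2)\gamma_1^{1/m_1}\gamma_2^{1/m_2}}{4\Gamma(1+1/m_1)\Gamma(1+1/m_2)}\,
K^{1/m_1+1/m_2-1}e^{A(x_2)-A(x_1)}e^{-K\Delta}.
\]

\begin{maincor}\label{cor:qsd}
Under \textbf{(A1)} and \textbf{(A2)}, there is a nonzero $\phi\ge0$, vanishing for $n\le0$, with $L\phi=-\rho_1\phi$. There is also a quasi-stationary distribution $\nu$ with $\PP_\nu(T_0>t)=e^{-\rho_1t}$. Theorems~\ref{thm:A} and~\ref{thm:C} therefore give the asymptotics of $\EE_\nu T_0=1/\rho_1$.
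\end{maincor}

For a uniform estimate of $\phi$, we return to the bistable case and require the process to come down from infinity. The following condition holds in the setting of \cite{HYZ}, with $v(x)=x\tm(x)/2$.

\begin{enumerate}
\item[\textbf{(A3)}] One has $q_r(n)=n\beta_r(n/K)$, where $\beta_r\in C^1[0,\infty)$ and $\beta_{\pm1}>0$ on $[0,\infty)$. The drift has exactly two positive zeros $x_1<x_2$, and both are simple. Near infinity, $-V\ge v$ for a positive continuous nondecreasing function $v$ with $\int^\infty dx/v(x)<\infty$.
\end{enumerate}

\begin{mainthm}\label{thm:D}
Assume \textbf{(A1)}--\textbf{(A3)}. Put $N=\lfloor Kx_2\rfloor$ and $\alpha_n=\PP_n(T_N<T_0)$. The eigenvector $\phi$ can be chosen positive and bounded, with $\phi_N=1$, and then
\[
\alpha_n\le\phi_n\le(1+C\rho_1\ln K)\,\alpha_n\quad\text{for all }n\ge1,
\qquad
\phi_{2N}\ge(1+c\rho_1\ln K)\,\alpha_{2N}.
\]
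\end{mainthm}

In \cite{HYZ}, $\phi$ is normalized at $n_1=\lfloor Kx_1\rfloor$ and compared with $\Phi=\alpha/\alpha_{n_1}$. There $\alpha_{n_1}\to1/2$ and $\alpha_N=\alpha_{2N}=1$. With that normalization, Theorem~\ref{thm:D} gives
\[
\sup_n|\phi_n/\Phi_n-1|\asymp\sup_n|\phi_n-\Phi_n|\asymp\rho_1\ln K .
\]

\subsection{Comparison with previous results and limitations}

Both error terms in \cite[Theorem~A]{HYZ} are thus replaced by optimal ones. For the eigenvalue, we also remove the monotonicity conditions, the condition on $H'''$, the restrictions on the equilibria, the requirement of coming down from infinity, and reversibility. In the birth--death case an expansion is to be expected from the classical sums. The main difficulty is to obtain one when no such sums exist.

The exponent and the prefactor in \eqref{eq:main} are due, at a formal level, to \cite{EK,AM}. In the notation of \cite[(14) and (17)]{AM}, the action is $H$ and the amplitude correction is $S_1=A+\ln(x\Psi_p(x,h(x)))$. We apply their WKB ansatz to the increments of a harmonic function instead of the quasi-stationary distribution. The resulting equation is nonsingular at the equilibria, so no matching is needed.

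We do not treat unbounded jumps, a repelling origin or several types, and we do not identify the best constants in Theorem~\ref{thm:D}.

\subsection{Proof strategy and organization}

The Green function of a birth--death process is $u(n\wedge m)\pi(m)$, where $u$ is the scale function and $\pi$ is the speed measure. Test functions built from this kernel are a classical way to bound eigenvalues; see \cite{Chen}. With longer jumps, $-L[u(\cdot\wedge m)]$ is no longer a point mass, but it remains nonnegative and supported near $m$. We choose $\pi$ so that these local terms add up to one. A small exponential tilt then turns an approximate scale function into an exact sub- or superharmonic one, and the comparison principle bounds $\rho_1$ from both sides.

Section~\ref{sec:prelim} contains the comparison principle and the basic identities. Section~\ref{sec:eigenvalue} proves Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:qsd}. Section~\ref{sec:eigenvector} proves Theorem~\ref{thm:D}, and Section~\ref{sec:bd} proves Theorem~\ref{thm:B}. Two Laplace estimates are given in the appendix.

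\section{Spectral and analytic preliminaries}\label{sec:prelim}

\subsection{Test functions and the quasi-stationary distribution}

For fixed $K$, the drift $\sum_rrq_r(n)$ is bounded above, so $X$ does not explode. Using \textbf{(A1)} on $[x_-,x_+]$ and \textbf{(A2)} elsewhere, we find $c_1\in(0,c_0]$ such that
\begin{equation}\label{eq:down}
\sum_{r<0}q_r(n)\ge c_1n,\qquad n\ge1.
\end{equation}
The first lemma is a form of the Collatz--Wielandt principle.

\begin{lemma}\label{lem:comparison}
Let $\theta>0$ and let $\psi$ be a function on $\{n>-R\}$.
\begin{itemize}
\item[\rm(i)] If $\inf\psi>0$ and $-L\psi\ge\theta\psi$ for $n\ge1$, then $\rho_1\ge\theta$.
\item[\rm(ii)] Suppose that $\psi\ge0$ is nonzero, vanishes for $n\le0$ and is constant for large $n$. If $-L\psi\le\theta\psi$ for $n\ge1$, then $\rho_1\le\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $e^{\theta(t\wedge T_0)}\psi(X_t)$ is a positive local supermartingale, so $\EE_ne^{\theta T_0}\le\psi(n)/\inf\psi$. In (ii), both $\psi$ and $L\psi$ are bounded, and $\frac d{dt}\EE_n\psi(X_t)\ge-\theta\EE_n\psi(X_t)$. Hence $\PP_n(T_0>t)\ge e^{-\theta t}\psi(n)/\|\psi\|_\infty$.
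\end{proof}

The next lemma is a standard regeneration argument; compare \cite{FKM}.

\begin{lemma}\label{lem:perron}
If $0<\rho_1<c_1$, then $\phi$ and $\nu$ as in Corollary~\ref{cor:qsd} exist. With $\Omega=\{1,\dots,\lceil Kx_+\rceil\}$, one can arrange that $\phi_n=\EE_n[e^{\rho_1T_\Omega}\phi(X_{T_\Omega})]$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Above $\Omega$, assumption \textbf{(A2)} gives $\EE_ne^{c_0T_\Omega}\le n$. Let $\sigma$ be the first time, at or after the first jump, at which $X\in\Omega$ or $X\le0$. For $\theta<c_1$ and $n,m\in\Omega$, set
\[
Q_\theta(n,m)=\EE_n[e^{\theta\sigma};X_\sigma=m],\qquad z_\theta(n)=\EE_n[e^{\theta\sigma};X_\sigma\le0].
\]
By \eqref{eq:down}, these quantities are finite and continuous in $\theta$. Since $\rho_1>0$, absorption is certain, and $\EE_ne^{\theta T_0}=\sum_{j\ge0}Q_\theta^jz_\theta(n)$ on $\Omega$. In particular, any nonnegative left eigenvector of $Q_\theta$ has positive product with $z_\theta$. It follows that $\EE_ne^{\theta T_0}$ is finite for all $n$ if and only if $\spr Q_\theta<1$. By continuity, $\spr Q_{\rho_1}=1$.

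Take nonzero nonnegative vectors with $Q_{\rho_1}\phi=\phi$ and $\ell Q_{\rho_1}=\ell$, where $\ell$ has mass one. Extend $\phi$ by the stated formula. Conditioning on the first jump gives $L\phi=-\rho_1\phi$.

Define a finite measure by $\nu(f)=\EE_\ell\int_0^\sigma e^{\rho_1t}f(X_t)\,dt$, for bounded $f$ vanishing on $\{n\le0\}$. The Markov property gives
\[
e^{\rho_1s}\sum_n\nu_n\EE_nf(X_s)=\EE_\ell\int_s^{\sigma+s}e^{\rho_1t}f(X_t)\,dt=\nu(f).
\]
The last equality holds because $\ell Q_{\rho_1}=\ell$ makes the expected integrals over $[0,s]$ and $[\sigma,\sigma+s]$ equal. It remains to normalize $\nu$.
\end{proof}

\subsection{The generator in gradient form}\label{sec:gradient}

Index the edges of $\mathbb Z$ by $\HH=\mathbb Z+\frac12$, and write $\nabla u(\xi)=u(\xi+\frac12)-u(\xi-\frac12)$. For $s\in\HH$ with $|s|<R$, put
\[
B_s(n)=\sum_{r>s}q_r(n)\quad(s>0),\qquad B_s(n)=-\sum_{r<s}q_r(n)\quad(s<0).
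\]
Then $sB_s\ge0$, and
\begin{equation}\label{eq:grad}
Lu(n)=\sum_sB_s(n)\nabla u(n+s).
\end{equation}
Define $b_s(x)$ in the same way from the $\beta_r(x)$. Summing geometric series gives
\[
\Psi(x,p)=\sum_sb_s(x)e^{sp},\qquad \Psi(x,0)=V(x)/x.
\]
Since $sb_s\ge0$ and $b_{1/2}>0>b_{-1/2}$, we have $\Psi_p>0$, and $\Psi\to\pm\infty$ as $p\to\pm\infty$. This proves the assertions about $h$ in Section~\ref{sec:model}.

For a function $g\ge0$ on edges, define
\[
\tau_g(n,m)=
\begin{cases}
\sum_{s<m-n}|B_s(n)|\,g(n+s),&m\le n,\\[1mm]
\sum_{s>m-n}B_s(n)\,g(n+s),&m>n.
\end{cases}
\]
This kernel is nonnegative and vanishes unless $|m-n|<R$. If $\nabla u=g$, then $u(\cdot\wedge m)$ has gradient $g\mathbf 1_{\{\xi<m\}}$. Therefore \eqref{eq:grad} yields the discrete Tanaka formula
\begin{equation}\label{eq:tanaka}
-L[u(\cdot\wedge m)](n)=\tau_g(n,m)-\mathbf 1_{\{m>n\}}Lu(n).
\end{equation}

\section{The principal eigenvalue}\label{sec:eigenvalue}

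Let $I=[x_-/2,2x_+]$ and $I'=[x_-/3,3x_+]$, and let $\eps=\eps_K\to0$. Consider positive functions $g$ on edges and $\pi$ on integers, defined within distance $R$ of $KI'$. We call $(g,\pi)$ an \emph{$\eps$-pair} if, uniformly on their domains,
\begin{equation}\label{eq:P1}
g(\xi)\asymp e^{KH(\xi/K)},\qquad \frac{g(\xi+1)}{g(\xi)}=e^{h(\xi/K)}+o(1),\qquad \pi(m)\asymp K^{-1}e^{-KH(m/K)},
\end{equation}
and, for all $n\in KI'$,
\begin{equation}\label{eq:P2}
\Bigl|\sum_sB_s(n)g(n+s)\Bigr|\le\eps\,g(n+\tfrac12),\qquad
\Bigl|\sum_m\tau_g(n,m)\pi(m)-1\Bigr|\le\eps .
\end{equation}

\subsection{Construction of the approximate scale and speed}

\begin{lemma}\label{lem:wkb}
There are functions $A_j,U_j\in C^{k-j}(0,\infty)$, $0\le j<k$, with $A_0=A$ and $U_0=1/\kappa$, such that
\[
G=\exp\Bigl(KH+\sum_{j<k}K^{-j}A_j\Bigr),\qquad
g(\xi)=G(\xi/K),\qquad
\pi(m)=\frac{\sum_{j<k}K^{-j}U_j(m/K)}{KG(m/K)}
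\]
define an $\eps$-pair with $\eps=o(K^{1-k})$. The values $A_j'(x)$ and $U_j(x)$ depend only on the values and derivatives of the $\beta_r$ and $\beta_{r,i}$ at $x$.
\end{lemma}

\begin{proof}
Write $A_{-1}=H\in C^{k+1}$ and $x=n/K$. If $A_j\in C^{k-j}$ for each $j$, Taylor's formula gives, locally uniformly,
\begin{equation}\label{eq:taylor}
\ln\frac{G(x+s/K)}{G(x)}=sh(x)+\sum_{i=1}^kK^{-i}\sum_{j=-1}^{i-1}\frac{s^{i-j}}{(i-j)!}A_j^{(i-j)}(x)+o(K^{-k}).
\end{equation}
The coefficient of $K^{-i}$ is of class $C^{k-i}$. Insert \eqref{eq:taylor} and \textbf{(A1)} into
\[
\frac1n\sum_sB_s(n)\frac{G(x+s/K)}{G(x)}.
\]
The term of order zero is $\Psi(x,h(x))=0$. For $1\le i\le k$, the coefficient of $K^{-i}$ equals $\Psi_p(x,h(x))A_{i-1}'(x)$ plus a $C^{k-i}$ function built from the rates and the derivatives of $A_{-1},\dots,A_{i-2}$. For $i=1$, this function is $\frac12h'\Psi_{pp}+\widetilde\Psi$. Since $\Psi_p>0$, we can make these coefficients vanish one after another. This determines $A_{i-1}'\in C^{k-i}$, gives $A_0=A$, and leaves a remainder $o(K^{-k})$. The first inequality in \eqref{eq:P2} follows.

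By \eqref{eq:taylor}, for $|l|<R$,
\[
\frac{\tau_g(n,n+l)}{KG(x+l/K)}=\sum_{i=0}^kK^{-i}t_{l,i}(x)+o(K^{-k}),\qquad t_{l,i}\in C^{k-i}.
\]
Here $t_{l,0}=x\sum|b_s|e^{(s-l)h}$, where the sum is over $s<l$ if $l\le0$ and over $s>l$ if $l>0$. Thus $\sum_lt_{l,0}$ is positive and of class $C^k$. Summing first over $l$, we obtain
\[
\sum_lt_{l,0}=x\sum_sb_s\frac{e^{(s-1/2)h}-1}{2\sinh(h/2)}
=x\,\frac{e^{-h/2}\Psi(x,h)-\Psi(x,0)}{2\sinh(h/2)}=\kappa .
\]
Where $h=0$, the sum equals $x\sum_s(s-\frac12)b_s=\frac x2\sum_rr^2\beta_r$.

For $0\le i<k$, the coefficient of $K^{-i}$ in $\sum_m\tau_g(n,m)\pi(m)$ is therefore $\kappa U_i$ plus a $C^{k-i}$ function built from $U_0,\dots,U_{i-1}$. Take $U_0=1/\kappa$, and choose the other $U_i$ to cancel these coefficients. The sum becomes $1+O(K^{-k})$. Finally, \eqref{eq:P1} is immediate from the form of $g$ and $\pi$.
\end{proof}

\subsection{Reduction to a finite matrix}

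For an $\eps$-pair, set
\[
S_j=\sum_{\xi\in KI,\ \xi<Ky_j}g(\xi),\qquad P_j=\sum_{m\in KJ_j}\pi(m),\qquad
M_{ij}=S_{i\wedge j}P_j,\qquad\Lambda=\spr M .
\]

\begin{proposition}\label{prop:reduction}
If $(g,\pi)$ is an $\eps$-pair and $\eps\ge K^{-C}$ for some $C$, then $\rho_1\Lambda=1+O(\eps)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the wells.}
The running maximum $H+D$ is a constant $\bar H_j$ on $J_j$. On that interval $\bar H_j-\Delta\le H\le\bar H_j-\Delta'$, and the lower bound is attained at $y_j$. By \eqref{eq:P1}, $S_j=K^{O(1)}e^{K\bar H_j}$ and $P_j=K^{O(1)}e^{K(\Delta-\bar H_j)}$. Since $S_{i\wedge j}\le S_j$ and $\Lambda\ge M_{jj}$,
\begin{equation}\label{eq:size}
M_{ij}\le K^Ce^{K\Delta},\qquad \Lambda\ge K^{-C}e^{K\Delta}.
\end{equation}
Call $\mathcal C_j=\{n:[n-R,n+R]\subset KJ_j\}$ the $j$th \emph{core}. At the endpoints of $J_j$ we have $D=\Delta'$. So replacing $KJ_j$ by $\mathcal C_j$ changes $P_j$ by an exponentially small relative amount. By compactness, there is $\delta\in(0,\Delta/2)$ such that
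\begin{equation}\label{eq:offcore}
D(n/K)\le\Delta-2\delta\qquad\text{for all }n\ge1\text{ outside the cores.}
\end{equation}

\textbf{Step 2: tilting.}
Put $g^\pm(\xi)=g(\xi)e^{\mp C_1\eps\xi/K}$. For $n\in KI'$ we have $\sum_ssB_s(n)g(n+s)\ge cKg(n+\frac12)$, and all terms of this sum are nonnegative. Hence, for a large constant $C_1$, \eqref{eq:P2} gives
\begin{equation}\label{eq:tilt}
\sum_sB_s(n)g^+(n+s)\le0\le\sum_sB_s(n)g^-(n+s),\qquad n\in KI'.
\end{equation}
Moreover $g^\pm=(1+O(\eps))g$, so $\sum_m\tau_{g^\pm}(n,m)\pi(m)=1+O(\eps)$.

\textbf{Step 3: the upper bound on $\rho_1$.}
Let $u(n)=\sum_{\xi\in KI,\,\xi<n}g^-(\xi)$. We claim that $Lu(n)\ge0$ for $1\le n\le Kx_+$. If no edge of $KI$ lies to the left of $n$, then \eqref{eq:grad} has no negative term. Otherwise, $Lu(n)$ is obtained from the right-hand sum in \eqref{eq:tilt} by omitting nonpositive terms. This proves the claim. Since $H\le\bar H_i-\Delta'$ on $J_i$, we also have
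\begin{equation}\label{eq:flat}
u=(1+O(\eps))S_i\qquad\text{on }KJ_i.
\end{equation}

Let $f$ be a positive eigenvector of $M$ for $\Lambda$, and define
\[
\psi=\sum_jf_j\sum_{m\in\mathcal C_j}\pi(m)\,u(\cdot\wedge m).
\]
By \eqref{eq:tanaka}, $-L\psi\le(1+C\eps)f_i$ on $KJ_i$, and $-L\psi\le0$ outside these sets. By \eqref{eq:flat},
\[
\psi\ge(1-C\eps)(Mf)_i=(1-C\eps)\Lambda f_i\qquad\text{on }KJ_i.
\]
Thus $-L\psi\le(1+C\eps)\Lambda^{-1}\psi$, and Lemma~\ref{lem:comparison}(ii) gives $\rho_1\Lambda\le1+C\eps$.

\textbf{Step 4: a global superharmonic function.}
Let $\hat g(\xi)=g^+(\xi')$, where $\xi'$ is the point of $\HH\cap KI$ nearest to $\xi$. From now on let
\[
u(n)=\sum_{-R<\xi<n}\hat g(\xi),\qquad n>-R.
\]
We claim that $Lu(n)\le0$ for every $n\ge1$. If all the edges $n+s$ lie in $KI$, this is \eqref{eq:tilt}. If none does, $\hat g$ is constant on them, and the claim follows from \textbf{(A2)}. In the remaining case, $n$ is within $R$ of an endpoint of $KI$, where $g^+$ is increasing because $h>0$. Consequently,
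\[
\frac{\hat g(n+s)}{\hat g(n+\frac12)}\le\frac{g^+(n+s)}{g^+(n+\frac12)}\qquad\text{for }s>0,
\]
with the reverse inequality for $s<0$. Since $sB_s\ge0$, the claim again follows from \eqref{eq:tilt}.

By \eqref{eq:tanaka}, every $u(\cdot\wedge m)$ is superharmonic as well. Estimate \eqref{eq:flat} holds for the new $u$, because $H(x_-/2)<\bar H_1$ makes the added edges exponentially negligible.

Let $n^*=\lceil2Kx_+\rceil+R$, and let $\hat g_\infty$ be the value of $\hat g$ to the right of $KI$. Define
\[
\chi=\sum_{\substack{1\le m\le n^*\\ m\text{ in no core}}}\frac{u(\cdot\wedge m)}{\tau_{\hat g}(m,m)}+\frac{u}{c_0\hat g_\infty},
\qquad
w(n)=\begin{cases}0,&n\text{ in a core},\\ 1,&n\le n^*\text{ in no core},\\ n,&n>n^*.\end{cases}
\]
Then $-L\chi\ge w$, by \eqref{eq:tanaka} and \textbf{(A2)}. For $1\le m\le n^*$, \eqref{eq:down} and \eqref{eq:P1} give
\[
\tau_{\hat g}(m,m)\ge c_1\hat g(m-\tfrac12),\qquad u(m)\le CKe^{KD(m/K)}\hat g(m-\tfrac12).
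\]
Together with \eqref{eq:offcore}, these bounds imply
\begin{equation}\label{eq:chi}
\chi(n)\le e^{K(\Delta-\delta)}+Cn,\qquad n\ge1.
\end{equation}

\textbf{Step 5: the lower bound on $\rho_1$.}
The entries of the Perron vector may differ by exponential factors, so we use instead
\[
f=\Bigl(\mathrm{Id}-\frac M{(1+\eps)\Lambda}\Bigr)^{-1}\mathbf 1 .
\]
The Neumann series shows that $f\ge1$ and $Mf\le(1+\eps)\Lambda f$. The matrix being inverted has entries $O(K^C)$, by \eqref{eq:size}, and its eigenvalues have modulus at least $\eps/2$. Cramer's rule gives $F:=4\max_jf_j\le K^{C'}$ for some $C'$. Set
\[
\psi=\psi_0+F\chi,\qquad \psi_0=\sum_jf_j\sum_{m\in KJ_j}\pi(m)\,u(\cdot\wedge m).
\]
All summands are superharmonic, and $\inf\psi>0$. By \eqref{eq:flat}, $\psi_0\le(1+C\eps)\Lambda f_i$ on $KJ_i$, and $\psi_0\le(1+C\eps)(Mf)_d\le\Lambda F/2$ everywhere.

On $\mathcal C_i$, \eqref{eq:tanaka} gives $-L\psi\ge(1-C\eps)f_i$, while \eqref{eq:size} and \eqref{eq:chi} give $F\chi\le\eps\Lambda f_i$. Outside the cores, $-L\psi\ge Fw$ and
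\[
\psi(n)\le F\bigl(\Lambda/2+e^{K(\Delta-\delta)}+Cn\bigr)\le\Lambda Fw(n).
\]
In both cases $-L\psi\ge(1-C\eps)\Lambda^{-1}\psi$. Lemma~\ref{lem:comparison}(i) gives $\rho_1\Lambda\ge1-C\eps$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:qsd}}

We use the pair of Lemma~\ref{lem:wkb}, enlarging $\eps$ if necessary so that $K^{-k}\le\eps=o(K^{1-k})$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $d=1$ and $y_1=x_2$, so $\rho_1S_1P_1=1+o(K^{1-k})$. The point $x_1$ is the unique maximum of $H$ on $[x_-/2,x_2]$, and $x_2$ is the unique minimum of $H$ on $\bar J_1$. Both are interior and nondegenerate. Lemma~\ref{lem:laplace} expands $S_1$ and $P_1$ in integer powers of $1/K$, with relative remainders $o(K^{-(k-1)/2})$ and leading terms
\[
\sqrt{\frac{2\pi K}{-H''(x_1)}}\,e^{KH(x_1)+A(x_1)}\qquad\text{and}\qquad
\sqrt{\frac{2\pi}{KH''(x_2)}}\,\frac{e^{-KH(x_2)-A(x_2)}}{\kappa(x_2)}.
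\]
Multiplying and inverting gives \eqref{eq:main}. The integration constants of the $A_j$ cancel in $S_1P_1$. The coefficients therefore involve only the differences $A_j(x_2)-A_j(x_1)$ and derivatives of the rates at $x_1$ and $x_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Dropping the $A_j$ and $U_j$ with $j\ge1$ changes $g$ and $\pi$ by factors $1+O(1/K)$. We then apply Lemma~\ref{lem:midpoint} to $H$ on $[x_-/2,y_j]$ and to $-H$ on $\bar J_j$. This gives $M_{ij}=(1+o(1))\mathcal M_K(i,j)$, with error $O(1/K)$ if $k\ge2$. The spectral radius of a positive matrix is monotone and homogeneous in the entries, so Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qsd}]
Proposition~\ref{prop:reduction} and \eqref{eq:size} give $0<\rho_1\le K^Ce^{-K\Delta}$, so Lemma~\ref{lem:perron} applies.
\end{proof}

In the setting of \cite{HYZ}, the quasi-stationary distribution is unique and its extinction rate is the principal eigenvalue of $-L$ \cite[Theorem~B and its proof]{HYZ}. Hence the two definitions of $\rho_1$ agree. So do the eigenvectors, which the three-term recurrence determines up to a factor.

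\section{The principal eigenvector and proof of Theorem~\ref{thm:D}}\label{sec:eigenvector}

Assume \textbf{(A1)}--\textbf{(A3)}. Let $\sigma_+=\inf\{t:X_t\le N\}$ and $\sigma_-=\inf\{t:X_t\ge N\}$. We estimate the time needed to approach $N$ from each side, and then combine the two estimates.

\begin{lemma}\label{lem:right}
One has $\sup_{n>N}\EE_n\sigma_+\le C\ln K$ and $\EE_{2N}\sigma_+\ge c\ln K$.
\end{lemma}

\begin{proof}
We may modify $v$ so that it is continuous and nondecreasing on $\mathbb R$, equals $c_2(x-x_2)$ for $x\le x_2+1$, and satisfies $0<v\le-V$ on $(x_2,\infty)$ and $\int^\infty dx/v<\infty$. The function
\[
f(n)=\int_{x_2}^{n/K}\frac{dy}{v(y)+c_2K^{-1/2}},\qquad n>N-R,
\]
is concave, and $|f|\le C\ln K$. Let $n>N$ and $x=n/K$. Concavity gives
\[
Lf(n)\le \frac{V(x)}{v(x)+c_2K^{-1/2}}\le0,
\]
and the middle term is at most $-1/2$ if $x-x_2\ge K^{-1/2}$. If $x-x_2<K^{-1/2}$, then $f''\le-c/K$ on $[n,n+1]$, so the second-order term of the jump $+1$ contributes at most $-c$. Hence $Lf\le-c$ above $N$, and Dynkin's formula gives the upper bound.

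For the lower bound, take $f(n)=\ln(n-N+\sqrt K)$. Taylor's formula and $|V(x)|\le C|x-x_2|$ give $|Lf|\le C$ on $(N,3N)$. Start at $2N$, and let $\sigma\le\sigma_+$ be the exit time from this interval. Until then $X$ is a supermartingale, so it exits at the top with probability at most $(N+R)/(2N+R)\le2/3$. Thus $\EE_{2N}f(X_\sigma)\le\frac56\ln K+C$, whereas $f(2N)\ge\ln K-C$. Dynkin's formula gives $\EE_{2N}\sigma\ge c\ln K$.
\end{proof}

\begin{lemma}\label{lem:left}
Let $\bar\alpha_n=\PP_n(\sigma_-<T_0)$, and let $\mathcal G_-$ be the Green operator of $X$ killed on leaving $\{1,\dots,N-1\}$. Then $\mathcal G_-\bar\alpha\le C(\ln K)\,\bar\alpha$ on this set.
\end{lemma}

\begin{proof}
Under \textbf{(A3)}, $H\in C^2[0,\infty)$ and $A\in C^1[0,\infty)$. Extend them to $\mathbb R$ with the same regularity, and let $g(\xi)=e^{KH(\xi/K)+A(\xi/K)}$. The calculation of Lemma~\ref{lem:wkb} with $k=1$ is now uniform down to $x=0$. It gives
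\[
\sum_sb_s(n/K)g(n+s)=o(1/K)\,g(n+\tfrac12),\qquad 1\le n<N.
\]
As in Step~2 above, the functions $g^\pm(\xi)=g(\xi)e^{\mp\xi/K}\asymp e^{KH(\xi/K)}$ satisfy the inequalities \eqref{eq:tilt} for these $n$. Put
\[
u(n)=\sum_{-R<\xi<n}g^+(\xi),\qquad
u^-(n)=\sum_{0<\xi<n}g^-(\xi),\qquad
\bar u(n)=\sum_{n<\xi<N+R}g^-(\xi).
\]
On $\{1,\dots,N-1\}$, the functions $u$ and $\bar u$ are superharmonic and $u^-$ is subharmonic. Optional stopping gives
\[
\frac{u^-(n)}{u^-(N+R)}\le\bar\alpha_n\le\frac{u(n)}{u(N)}.
\]
Since $u^-(n)\asymp u(n)$ for $n\ge1$ and $u(N+R)\asymp u(N)$, we have $\bar\alpha\asymp u/u(N)$. It suffices to prove $\mathcal G_-u\le C(\ln K)u$.

For $1\le m<N$, the function $z_m=\min\{u/u(m),\bar u/\bar u(m)\}$ is nonnegative and superharmonic, and $z_m\le1=z_m(m)$. Keeping only the jumps $\pm1$, we obtain
\[
-Lz_m(m)\ge q_1(m)\frac{g^-(m+\frac12)}{\bar u(m)}+q_{-1}(m)\frac{g^+(m-\frac12)}{u(m)}\ge\frac{cm}{\Theta_m},
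\qquad
\Theta_m:=\frac{\min\{u(m),\bar u(m)\}}{e^{KH(m/K)}}.
\]
Dynkin's formula gives $\mathcal G_-(n,m)\le C\Theta_mz_m(n)/m$. Since $z_m\le u/u(m)$,
\begin{equation}\label{eq:greenleft}
\mathcal G_-u(n)\le Cu(n)\sum_{m=1}^{N-1}\frac{\Theta_m}m .
\end{equation}

Let $d_m=\min_i|m-Kx_i|$. We have $h(x)\ge c(x_1-x)$ on $[0,x_1]$, so for $m\le Kx_1$,
\[
K\bigl[H(m/K)-H((m-j)/K)\bigr]\ge cjd_m/K,\qquad 0\le j\le m.
\]
On $[x_1,x_2]$ we have $-h(x)\ge c(x-x_1)(x_2-x)$. The average of a nonnegative concave function over an interval is at least half its value at the left endpoint. So for $Kx_1<m<N$,
\[
K\bigl[H(m/K)-H((m+j)/K)\bigr]\ge cjd_m/K,\qquad 0\le j\le N-m.
\]
Using $u$ in the first case and $\bar u$ in the second, we get
\[
\Theta_m\le C\sum_{j=0}^Ne^{-cjd_m/K}\le \frac{CK}{1+d_m}.
\]
The sum in \eqref{eq:greenleft} is therefore $O(\ln K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
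Let $\mathcal G$ be the Green operator of $X$ killed at $T_N\wedge T_0$, and let $W=\{n:|n-N|<R\}$. From any point of $W$, with probability at least $c$, the process goes directly to $N$ by unit steps. The points $X_{\sigma_+}$, for a start above $N$, and $X_{\sigma_-}$, for a start below $N$, lie in $W$. Hence $\alpha\ge c$ on $[N,\infty)$, and $c\bar\alpha\le\alpha\le\bar\alpha$ below $N$.

Put $y=\mathcal G\alpha$ and $Y=\max_Wy$, which is finite because $\rho_1>0$. The strong Markov property and Lemmas~\ref{lem:right} and~\ref{lem:left} give
\[
y(n)\le C\ln K+Y\quad(n>N),\qquad y(n)\le(C\ln K+Y)\bar\alpha_n\quad(n<N).
\]
Start in $W\setminus\{N\}$, and stop when the process reaches $N$ or makes a jump other than a unit step towards $N$. This takes mean time $O(1/K)$ and ends at $N$, where $y=0$, with probability at least $c$. Thus
\[
Y\le O(1/K)+(1-c)(C\ln K+Y),
\]
so $Y\le C\ln K$. Together with the lower bound in Lemma~\ref{lem:right}, this proves
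\begin{equation}\label{eq:green}
\mathcal G\alpha\le C(\ln K)\,\alpha,\qquad \mathcal G\alpha(2N)\ge c\ln K .
\end{equation}

Take $\phi$ from Lemma~\ref{lem:perron}. It is positive, since $L\phi=-\rho_1\phi$ and $\beta_{\pm1}>0$ force any zero of $\phi$ to propagate to its neighbours. Lemma~\ref{lem:right} and the Markov property give $\sup_n\EE_nT_\Omega^j\le j!\,(C\ln K)^j$. Since $\rho_1\ln K\to0$, it follows that $\phi$ is bounded. Normalize it by $\phi_N=1$. Dynkin's formula gives
\[
\phi=\alpha+\rho_1\mathcal G\phi .
\]
In particular $\phi\ge\alpha+\rho_1\mathcal G\alpha$, which yields both lower bounds. The number $\gamma=\sup_n\phi_n/\alpha_n$ is finite, because $\inf\alpha>0$ for fixed $K$. By \eqref{eq:green}, $\gamma\le1+C\gamma\rho_1\ln K$, and the upper bound follows.
\end{proof}

\section{Application to birth--death processes and proof of Theorem~\ref{thm:B}}\label{sec:bd}

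Let $\lambda_n=n\tl(n/K)$ and $\mu_n=n\tm(n/K)$. Define
\begin{equation}\label{eq:exact}
\frac{g(n+\frac12)}{g(n-\frac12)}=\frac{\mu_n}{\lambda_n}=e^{h(n/K)},\qquad
\pi(m)=\frac1{\mu_mg(m-\frac12)},
\end{equation}
with $g(\xi)=e^{KH(\xi/K)}$ at $\xi=\lfloor Kx_2\rfloor+\frac12$. The midpoint rule gives \eqref{eq:P1}, and both left-hand sides in \eqref{eq:P2} vanish. Proposition~\ref{prop:reduction} therefore shows that, for this pair,
\begin{equation}\label{eq:exactrho}
\rho_1S_1P_1=1+O(K^{-m})\qquad\text{for every }m.
\end{equation}

\subsection{The first correction}

Let $k\ge3$. Taylor's formula gives
\[
K\bigl[H(x+\tfrac1{2K})-H(x-\tfrac1{2K})\bigr]=h(x)+\frac{h''(x)}{24K^2}+O(K^{-3}).
\]
Summing this identity, we find that, up to a constant factor which cancels in $S_1P_1$,
\[
g(\xi)=\exp\Bigl(KH-\frac{h'}{24K}+O(K^{-2})\Bigr)\Big|_{\xi/K}.
\]
By \eqref{eq:exact}, $\pi(m)=\bigl(\lambda_m\mu_mg(m-\frac12)g(m+\frac12)\bigr)^{-1/2}$. Hence
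\[
\pi(m)=\frac1{K\kappa}\exp\Bigl(-KH-\frac{h'}{12K}+O(K^{-2})\Bigr)\Big|_{m/K}.
\]
By \eqref{eq:d1}, the relative coefficients of $1/K$ in $S_1$ and $P_1$ are, respectively,
\[
\Xi(x_1)-\frac{h'(x_1)}{24}\qquad\text{and}\qquad
-\Xi(x_2)-\frac{h'(x_2)}{12}+\frac{\kappa(x_2)}2\Bigl(\frac{(1/\kappa)'}{h'}\Bigr)'(x_2).
\]
By \eqref{eq:exactrho}, $a_1$ is minus their sum. This proves \eqref{eq:a1}.

Now take $\tl(x)=4x+2$ and $\tm(x)=x^2+5$. This is the logistic Allee model of \cite[Section~6]{HYZ} with $(r,a,b,s)=(1,1,3,2)$, and it satisfies the assumptions of that paper. Here $x_1=1$, $x_2=3$, and
\[
(h',h'',h''')(1)=\Bigl(-\frac13,\frac23,-\frac{23}{27}\Bigr),\qquad
(h',h'',h''')(3)=\Bigl(\frac17,\frac2{49},-\frac{25}{343}\Bigr).
\]
At $x=3$ we have $\kappa=42$, $\kappa(1/\kappa)'=-29/42$ and $\kappa(1/\kappa)''=1145/1764$. Thus
\[
a_1=-\frac{95}{168}-\frac{37}{24}-\frac1{504}-\frac{1493}{504}=-\frac{71}{14},
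\]
which completes the proof of Theorem~\ref{thm:B}(i). For this model,
\[
\rho_1=\frac{\sqrt{21}}\pi\,e^{-K\Delta}\Bigl(1-\frac{71}{14K}+O(K^{-2})\Bigr).
\]

\subsection{Optimality of the remainder}

We perturb the last example to the left of its threshold. Choose a continuous nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and
\begin{equation}\label{eq:omega}
\frac{\omega(\frac12K^{-1/2})}{\eta(K)+K^{-1/2}}\to\infty.
\end{equation}
Let $\vartheta\ge0$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,1]$. For $\delta>0$, put
\[
\zeta(x)=\delta\,\vartheta(x)\int_x^1(y-x)^{k-1}\omega(1-y)\,dy\quad(x\le1),\qquad \zeta(x)=0\quad(x>1).
\]
Then $\zeta\in C^k$, $\zeta\ge0$, and $\zeta(1-t)\ge ct^k\omega(t/2)$ for $0\le t\le\frac14$.

Replace $\tm$ by $\tm e^\zeta$, and mark the new quantities with a star. The new rates satisfy the hypotheses of Theorem~\ref{thm:A}. For small $\delta$, the death rate is still increasing and $h+\zeta$ is still strictly decreasing on $(0,1)$. Nothing changes outside $[\frac12,1]$, so the assumptions of \cite{HYZ} persist when $k\ge2$. The rates on $[x_1,x_2]$ are unchanged, so the leading term and the coefficients $a_j$ in \eqref{eq:main} are unchanged too.

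Normalize both potentials by $H(3)=0$. The exact pairs \eqref{eq:exact} then satisfy $P_1^*=P_1$ and
\[
g^*(\xi)=g(\xi)\exp\Bigl(-\sum_{i>\xi}\zeta(i/K)\Bigr)\le g(\xi).
\]
For $K-3\sqrt K\le\xi\le K-2\sqrt K$, the sum in the exponent is at least
\[
\gamma_K:=cK^{-(k-1)/2}\omega(\tfrac12K^{-1/2}),
\]
as one sees by keeping the indices with $\sqrt K\le K-i\le2\sqrt K$. These edges carry a fixed positive fraction of $S_1$. Hence $S_1^*\le(1-c\gamma_K)S_1$, and \eqref{eq:exactrho} gives
\[
\rho_1^*/\rho_1\ge1+c\gamma_K-O(K^{-k}).
\]
The unperturbed rates are smooth, so Theorem~\ref{thm:A}, applied with $k+2$, gives $E_k(K)=O(K^{-k/2})$. Therefore
\[
E_k^*(K)\ge c\gamma_K-CK^{-k/2}.
\]
In view of \eqref{eq:omega}, this proves Theorem~\ref{thm:B}(ii).\qed

\appendix
\section{Auxiliary estimates}

Both lemmas are versions of Laplace's method, recorded with the regularity needed above. Sums run over the points of a compact interval $J$ that belong to an arbitrary translate of $K^{-1}\mathbb Z$.

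\begin{lemma}\label{lem:laplace}
Let $f\in C^{k+1}(J)$ have a unique minimum at an interior point $z$, with $f''(z)>0$. Let
\[
a_K=\sum_{j<k}K^{-j}\varphi_j+O(K^{-k})
\]
uniformly on $J$, where $\varphi_j\in C^{k-j}(J)$ and $\varphi_0(z)>0$. Then
\[
\sum_xa_K(x)e^{-Kf(x)}=\varphi_0(z)\sqrt{\frac{2\pi K}{f''(z)}}\,e^{-Kf(z)}
\Bigl(1+\sum_{1\le j\le(k-1)/2}\frac{d_j}{K^j}+o(K^{-(k-1)/2})\Bigr).
\]
The $d_j$ depend only on the derivatives of $f$ and the $\varphi_i$ at $z$. If $k\ge3$, then
\begin{equation}\label{eq:d1}
d_1=\Bigl[\frac{\varphi_1}{\varphi_0}+\frac1{2\varphi_0}\Bigl(\frac{\varphi_0'}{f''}\Bigr)'-\frac{f''''}{8(f'')^2}+\frac{5(f''')^2}{24(f'')^3}\Bigr](z).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=K^{-1/2}$, $a=f''(z)$ and $x=z+\delta t$. Since $f(x)-f(z)\ge c(x-z)^2$ on $J$, the points with $|t|>\ln K$ contribute $O(Ke^{-c(\ln K)^2})e^{-Kf(z)}$. Uniformly for $|t|\le\ln K$, Taylor's formula gives
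\[
K\bigl(f(x)-f(z)\bigr)=\frac{at^2}2+\sum_{l=3}^{k+1}\delta^{l-2}\frac{f^{(l)}(z)}{l!}t^l+o(\delta^{k-1})|t|^{k+1}.
\]
The terms after the first are $o(1)t^2$. Expanding their exponential and the amplitude, we obtain
\[
a_K(x)e^{-K(f(x)-f(z))}=e^{-at^2/2}\sum_{l=0}^{k-1}\delta^lp_l(t)+o(\delta^{k-1})e^{-at^2/4},
\]
where $p_l$ is a polynomial with the parity of $l$ and $p_0=\varphi_0(z)$. The variable $t$ runs over a lattice of mesh $\delta$. By Poisson summation, the sum of $p_l(t)e^{-at^2/2}$ over the whole lattice differs from $\delta^{-1}\int p_le^{-at^2/2}\,dt$ by less than any power of $\delta$. The integrals with odd $l$ vanish, and the remainder sums to $o(\delta^{k-2})$. This proves the expansion.

For $k\ge3$, with all derivatives taken at $z$,
\[
p_2=\varphi_1+\frac{\varphi_0''t^2}2-\frac{\varphi_0'f'''t^4}6-\frac{\varphi_0f''''t^4}{24}+\frac{\varphi_0(f''')^2t^6}{72}.
\]
The Gaussian moments $1/a$, $3/a^2$ and $15/a^3$ give \eqref{eq:d1}.
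\end{proof}

\begin{lemma}\label{lem:midpoint}
Let $f\in C^2(J)$ attain its minimum at neither endpoint of $J$, and let $\varphi\in C^1(J)$ be positive. Put $F=\varphi e^{-Kf}$. Then
\[
\frac1K\sum_xF(x)=\bigl(1+O(K^{-1/2})\bigr)\int_JF.
\]
If $\varphi\in C^2(J)$, the error is $O(K^{-1})$.
\end{lemma}

\begin{proof}
Since $\int F\ge cK^{-1}e^{-K\min f}$, all endpoint terms are exponentially smaller than $\int F$. Integration by parts gives
\[
K\int(f')^2e^{-Kf}=\int f''e^{-Kf}-\bigl[f'e^{-Kf}\bigr]_{\partial J}=O\Bigl(\int F\Bigr).
\]
By the Cauchy--Schwarz inequality, $\int|F'|\le C\sqrt K\int F$. If $\varphi\in C^2$, then also $\int|F''|\le CK\int F$. Up to endpoint terms, the error of the midpoint rule is at most $CK^{-1}\int|F'|$ in the first case and $CK^{-2}\int|F''|$ in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Assaf and B. Meerson, Extinction of metastable stochastic populations, \emph{Phys. Rev. E} \textbf{81} (2010), 021116; arXiv:0907.0070.

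\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability and low lying spectra in reversible Markov chains, \emph{Comm. Math. Phys.} \textbf{228} (2002), 219--255.

\bibitem{CCM} J.-R. Chazottes, P. Collet and S. M\'el\'eard, Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes, \emph{Probab. Theory Related Fields} \textbf{164} (2016), 285--332.

\bibitem{Chen} M.-F. Chen, Speed of stability for birth-death processes, \emph{Front. Math. China} \textbf{5} (2010), 379--515.

\bibitem{DSS} C. R. Doering, K. V. Sargsyan and L. M. Sander, Extinction times for birth-death processes: exact results, continuum asymptotics, and the failure of the Fokker--Planck approximation, \emph{Multiscale Model. Simul.} \textbf{3} (2005), 283--299.

\bibitem{EK} C. Escudero and A. Kamenev, Switching rates of multistep reactions, \emph{Phys. Rev. E} \textbf{79} (2009), 041149.

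\bibitem{FKM} P. A. Ferrari, H. Kesten and S. Mart\'inez, $R$-positivity, quasi-stationary distributions and ratio limit theorems for a class of probabilistic automata, \emph{Ann. Appl. Probab.} \textbf{6} (1996), 577--616.

\bibitem{HKN} B. Helffer, M. Klein and F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach, \emph{Mat. Contemp.} \textbf{26} (2004), 41--85.

\bibitem{HYZ} T. Hou, K. Yan and D. Zhou, Quasi-stationary distributions and sharp metastable asymptotics for birth--death processes with a strong Allee effect, arXiv:2609.31807 (2026).

\bibitem{LS} C. Landim and I. Seo, Metastability of nonreversible random walks in a potential field and the Eyring--Kramers transition rate formula, \emph{Comm. Pure Appl. Math.} \textbf{71} (2018), 203--266.

\bibitem{Z} D. Zhou, The principal spectral gap for birth--death processes with a strong Allee effect, arXiv:2609.31808 (2026).

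\end{thebibliography}

\end{document}
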